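\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\ga}{\Gamma}
\newcommand{\tg}{\tau(\Gamma)}
\newcommand{\elg}{\ell(\Gamma)}

\begin{document}

\title[Two-forests and the tau constant]
{Spanning Two-Forests And The Edge Connectivity Bound For The Tau Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cinkir bounded the tau constant of a metrized graph from below in terms of its
total length, its number of vertices and its edge connectivity. We give a short
proof of his theorem, with the same constants. The central inequality is reduced
to the fact that the edges between the two trees of a spanning two-forest form
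a cut. The proof needs only the matrix-tree theorem and elementary algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

The reduction of an algebraic curve at a finite place is described by a
metrized graph, and potential theory on this graph enters the intersection
pairings of T.~Chinburg and R.~Rumely \cite{CR} and of S.~Zhang \cite{Zh}. One
of the basic invariants in this theory is the tau constant $\tg$. M.~Baker and
Rumely asked how small it can be in comparison with the total length $\elg$.

\begin{conjecture}\cite[Conjecture 14.5]{BR}\label{conj BR}
The ratio $\tg/\elg$ has a positive lower bound that does not depend on the
metrized graph $\ga$.
\end{conjecture}

Z.~Cinkir \cite[Theorem 6.10]{C2} proved a lower bound in terms of the edge
connectivity and the number of vertices. It gives $\tg\geq\elg/108$ when the
edge connectivity is at least $6$, and $\tg\geq\elg/300$ when it is $5$.
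R.~Wang \cite{W} recently proved Conjecture~\ref{conj BR} with the constant
$0.00206\dots$, and showed that $1/108$ fails for some cubic graphs. Wang's
constant is below $1/300$, so his theorem does not contain Cinkir's.

In this paper, we give a short proof of Cinkir's theorem, which is
Theorem~\ref{thm main} below. The theorem rests on an inequality
$r(\ga)\geq\Lambda(\ga)\,y(\ga)$ between two sums over the edges, where
$\Lambda(\ga)$ is the edge connectivity. The proof of this inequality in
\cite{C2} uses the behavior of $\tg$ under several graph operations \cite{C1},
three families of identities for contractions and deletions, and an iteration
down to graphs with two vertices. We replace all of this by one count. The sum
$y(\ga)$ is the total weight of the spanning forests with two trees. The sum
$r(\ga)$ counts each such forest once for every edge between its trees, and
there are at least $\Lambda(\ga)$ such edges. The theorem then follows by
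completing a square. There is no induction, and bridges need no separate
treatment.

The forest count itself is known. The formula for the total weight is due to
A.~Kassel and D.~B.~Wilson \cite[\S 2]{KW}, who built on \cite{LC} and
\cite{M}, and the proof we include follows theirs. The double count of the edges
between the two trees appears in \cite{KKW}. The closest earlier work is that of
H.~Richman, F.~Shokrieh and C.~Wu \cite{RSW}. For graphs with unit edge lengths,
they write the number of two-forests in terms of resistances, bound the mean
size of the cut from above by the Cauchy--Schwarz inequality, and point out a
connection with the tau constant, on which they announce further work.
Lemmas~\ref{lem tau} and~\ref{lem lower} below are Cinkir's, and we prove them
directly. Our contribution is to recognize Cinkir's $y(\ga)$, for arbitrary edge
lengths, as the sum of Kassel and Wilson, and to derive his theorem from this.

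\section{Voltages and the tau constant}\label{sec voltages}

In this section, we fix notation and write $\tg$ as a sum over the edges.

A metrized graph $\ga$ is a finite connected graph, with at least one edge, whose
edges are line segments of positive length. Self-loops and multiple edges are
allowed. We fix a vertex set $V$ and put $v=\#V$. The edge $e_i$ has length
$L_i$ and end points $p_i$, $q_i$. Sums over $i$ run over all edges, and
$\elg=\sum_i L_i$. The edge connectivity $\Lambda(\ga)$ is the least number of
edges whose interiors must be removed to disconnect $\ga$. If $v=1$, we set
$\Lambda(\ga)=\infty$.

We regard each segment as a resistor whose resistance is its length. For
distinct points $p,z\in\ga$, let $j_p(\cdot,z)$ be the voltage when a unit
current enters at $z$ and leaves at the grounded point $p$. It is the unique
continuous piecewise linear function that vanishes at $p$ and whose outgoing
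slopes add up to $-1$ at $z$, to $1$ at $p$, and to $0$ at every other point. We
put $j_p(\cdot,p)=0$. The resistance between $p$ and $z$ is $r(p,z)=j_p(z,z)$.

Let $Q$ be the Laplacian matrix of the graph in which $e_i$ has weight $1/L_i$.
For $p\in V$, the conditions above say that $\big(j_p(x,z)\big)_{x,z\in V-\{p\}}$
is the inverse of the matrix obtained from $Q$ by removing the row and the column
of $p$. In particular it is symmetric, and superposition of currents gives
\begin{equation}\label{eqn superposition}
r(x,z)=j_p(x,x)-2j_p(x,z)+j_p(z,z)\qquad (x,z\in V).
\end{equation}

As in \cite{W}, we take the following formula as the definition of the tau
constant. By \cite[Lemma 14.4]{BR}, it agrees with the definition through the
canonical measure for every choice of $p\in\ga$:
\begin{equation}\label{eqn def tau}
\tg=\frac14\int_\ga\Big(\frac{d}{dx}\,r(p,x)\Big)^2dx.
\end{equation}

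\begin{notation}
Fix $p\in V$. For each edge $e_i$, put $c_i=j_p(p_i,q_i)$, and define $a_i$ and
$b_i$ by
$$r(p,p_i)=a_i+c_i,\qquad r(p,q_i)=b_i+c_i.$$
Then $r(p_i,q_i)=a_i+b_i$ by (\ref{eqn superposition}). Note that $a_i=0$ if
$p_i=p$, that $b_i=0$ if $q_i=p$, and that $a_i=b_i=0$ if $e_i$ is a self-loop.
We set
\begin{equation}\label{eqn r and y}
\begin{split}
r(\ga)&=\sum_i r(p_i,q_i),\\
y(\ga)&=\sum_i\frac{a_i^2-a_ib_i+b_i^2}{L_i}
=\sum_i\frac{r(p_i,q_i)^2+3(a_i-b_i)^2}{4L_i}.
\end{split}
\end{equation}
These are the quantities with the same names in \cite{C2}.
\end{notation}

The next lemma is a form of \cite[Proposition 2.9]{C1}.

\begin{lemma}\label{lem tau}
We have $12\,\tg=\elg-2r(\ga)+4y(\ga)$. In particular, $y(\ga)$ does not depend
on $p$.
\end{lemma}

\begin{proof}
Let $x\in e_i$ be at distance $sL_i$ from $p_i$ along $e_i$, where $0<s<1$. Let
$h$ be the tent function that vanishes off the interior of $e_i$, is linear on
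each side of $x$, and has $h(x)=s(1-s)L_i$. As a voltage, $h$ carries a current
$1-s$ from $x$ to $p_i$ and a current $s$ from $x$ to $q_i$. Hence
$$j_p(\cdot,x)=h+(1-s)\,j_p(\cdot,p_i)+s\,j_p(\cdot,q_i).$$
The last two terms are linear on $e_i$, so evaluation at $x$ gives
$$r(p,x)=s(1-s)L_i+(1-s)^2a_i+s^2b_i+c_i.$$
The derivative with respect to $s$ is $(b_i-a_i)+(1-2s)(L_i-a_i-b_i)$. Since
$1-2s$ has mean $0$ and mean square $\frac13$ on $[0,1]$, formula
(\ref{eqn def tau}) becomes
$$12\,\tg=\sum_i\frac{3(a_i-b_i)^2+\big(L_i-r(p_i,q_i)\big)^2}{L_i}.$$
Now expand the second square and use (\ref{eqn r and y}).
\end{proof}

\section{Spanning two-forests}\label{sec forests}

In this section, we express both $r(\ga)$ and $y(\ga)$ as sums over forests.

The weight of a spanning forest is the product of $1/L_i$ over its edges. A tree
of the forest may consist of a single vertex. Let $Z$ be the total weight of the
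spanning trees. For a nonempty $U\subseteq V$, let $Z(U)$ be the total weight of
the spanning forests in which each tree contains exactly one vertex of $U$.

We use two classical facts. By the matrix-tree theorem \cite{Ch}, $Z(U)$ is the
determinant of $Q$ with the rows and columns of $U$ removed. By Jacobi's identity
\cite[\S 0.8.4]{HJ}, a principal minor of $M^{-1}$ is the complementary principal
minor of $M$ divided by $\det M$. Together they give
\begin{equation}\label{eqn Kirchhoff}
\frac{Z(U\cup\{p\})}{Z}=\det\big(j_p(x,z)\big)_{x,z\in U}
\qquad (p\in V,\ \emptyset\neq U\subseteq V-\{p\}).
\end{equation}

A \emph{two-forest} is a spanning forest $F$ with exactly two trees. Let $w(F)$
be its weight divided by $Z$, and let $n(F)$ be the number of edges of $\ga$ that
join its two trees.

\begin{proposition}\label{prop forests}
With $F$ running over all two-forests of $\ga$, we have
$$r(\ga)=\sum_F n(F)\,w(F),\qquad y(\ga)=\sum_F w(F).$$
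\end{proposition}

\begin{proof}
By (\ref{eqn Kirchhoff}) with $\#U=1$, the resistance between two vertices is the
sum of $w(F)$ over the two-forests that separate them. Summing this over the
pairs $(p_i,q_i)$ gives the first formula.

For the second, let $T_F$ be the tree of $F$ that does not contain $p$. For a
vertex $x$ and an edge $e_i$, we have
\begin{equation}\label{eqn vertex and edge}
\sum_{F:\,x\in T_F}w(F)=r(p,x),\qquad
\sum_{F:\,e_i\subseteq T_F}w(F)=\frac{(a_i+c_i)(b_i+c_i)-c_i^2}{L_i}.
\end{equation}
The first equality was just noted. In the second, both sides vanish unless $p$,
$p_i$, $q_i$ are distinct. If they are distinct, removing $e_i$ is a bijection
from the two-forests with $e_i\subseteq T_F$ to the forests counted by
$Z(\{p,p_i,q_i\})$. It multiplies weights by $L_i$, so the equality is
(\ref{eqn Kirchhoff}) with $U=\{p_i,q_i\}$.

The number of vertices of $T_F$ exceeds its number of edges by $1$. Therefore
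(\ref{eqn vertex and edge}) gives
\begin{equation}\label{eqn Euler}
\sum_F w(F)=\sum_{x\in V}r(p,x)-\sum_i\frac{a_ib_i+(a_i+b_i)c_i}{L_i}.
\end{equation}
When a unit current flows from a vertex $x\neq p$ to $p$, the current leaving $x$
along $e_i$ is $a_i/L_i$ if $p_i=x$, and $b_i/L_i$ if $q_i=x$. Thus
$$1=\sum_{i:\,p_i=x}\frac{a_i}{L_i}+\sum_{i:\,q_i=x}\frac{b_i}{L_i}.$$
Multiply by $r(p,x)$ and sum over $x$. Since $r(p,p)=0$, we obtain
$$\sum_{x\in V}r(p,x)=\sum_i\frac{a_i(a_i+c_i)+b_i(b_i+c_i)}{L_i}.$$
When this is substituted into (\ref{eqn Euler}), the terms with $c_i$ cancel and
$y(\ga)$ remains.
\end{proof}

\section{Edge connectivity and the lower bound}\label{sec bound}

In this section, we bound $y(\ga)$ from both sides and deduce the theorem. The
upper bound is where the edge connectivity enters.

\begin{lemma}\label{lem upper}
If $v\geq2$, then $\Lambda(\ga)\,y(\ga)\leq r(\ga)$.
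\end{lemma}

\begin{proof}
Removing the edges that join the two trees of a two-forest $F$ disconnects $\ga$.
So $n(F)\geq\Lambda(\ga)$, and Proposition~\ref{prop forests} applies.
\end{proof}

The lower bound is obtained by averaging over $p$, as in \cite[Theorem 6.9]{C2}.

\begin{lemma}\label{lem lower}
We have $\displaystyle 4y(\ga)\geq\frac{v+6}{v}\cdot\frac{r(\ga)^2}{\elg}$.
\end{lemma}

\begin{proof}
If $p$ is an end point of $e_i$, then $a_ib_i=0$, and so
$(a_i-b_i)^2=r(p_i,q_i)^2$. This happens for two of the $v$ choices of $p$,
unless $e_i$ is a self-loop, in which case $r(p_i,q_i)=0$. Averaging the last
expression in (\ref{eqn r and y}) over $p\in V$ and then applying the
Cauchy--Schwarz inequality, we get
\[
4y(\ga)\geq\Big(1+\frac6v\Big)\sum_i\frac{r(p_i,q_i)^2}{L_i}
\geq\Big(1+\frac6v\Big)\frac{r(\ga)^2}{\elg}.\qedhere
\]
\end{proof}

We are ready to prove Cinkir's theorem.

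\begin{theorem}\label{thm main}
For a metrized graph $\ga$ with $v$ vertices and edge connectivity
$\Lambda=\Lambda(\ga)$, the following bounds hold.
\begin{enumerate}
\item If $\Lambda\geq4$, then
$$\tg\geq\elg\left(\frac1{12}\Big(1-\frac4\Lambda\Big)^2
+\frac{4(\Lambda-2)}{(v+6)\Lambda^2}\right).$$
Hence $\tg\geq\elg/108$ for $\Lambda\geq6$, and $\tg\geq\elg/300$ for
$\Lambda=5$.
\item For every $\Lambda$, we have $\displaystyle\tg\geq\frac{\elg}{2(v+6)}$.
Hence $\tg\geq\elg/108$ for $v\leq48$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $v=1$, then $\tg=\elg/12$ by Lemma~\ref{lem tau}, and both parts hold, the
bound in (1) being read as its limit $\elg/12$. Let $v\geq2$, and put
$$\rho=\frac{r(\ga)}{\elg}>0,\qquad\theta=\frac{v}{v+6}.$$
Lemmas~\ref{lem tau} and~\ref{lem lower} give
\begin{equation}\label{eqn square}
\frac{12\,\tg}{\elg}\geq1-2\rho+\frac{\rho^2}{\theta}
=1-\theta+\frac{(\theta-\rho)^2}{\theta}.
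\end{equation}
Since $1-\theta=6/(v+6)$, this proves part (2).

Lemmas~\ref{lem upper} and~\ref{lem lower} give
$\rho^2/\theta\leq4y(\ga)/\elg\leq4\rho/\Lambda$, so that
$\rho\leq4\theta/\Lambda$. For $\Lambda\geq4$ we thus have
$\theta-\rho\geq\theta(1-4/\Lambda)\geq0$, and (\ref{eqn square}) yields
$$\frac{12\,\tg}{\elg}\geq1-\theta+\theta\Big(1-\frac4\Lambda\Big)^2
=\Big(1-\frac4\Lambda\Big)^2+\frac{48(\Lambda-2)}{(v+6)\Lambda^2}.$$
This is the inequality in part (1). Finally, $\frac1{12}(1-4/\Lambda)^2$ equals
$\frac1{300}$ for $\Lambda=5$ and is at least $\frac1{108}$ for $\Lambda\geq6$.
\end{proof}

\begin{remark}
The edge connectivity was used only in Lemma~\ref{lem upper}. So for $v\geq2$,
part (1) remains true if $\Lambda$ is replaced by the weighted mean
$\sum_F n(F)w(F)\big/\sum_F w(F)$, which is at least $\Lambda(\ga)$, provided
this mean is at least $4$.
\end{remark}

\begin{remark}
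Lemma~\ref{lem tau} and Proposition~\ref{prop forests} give the exact formula
$$\tg=\frac{\elg}{12}-\frac16\sum_F\big(n(F)-2\big)\,w(F).$$
Contracting the edges of a two-forest $F$ leaves two vertices joined by $n(F)$
edges, possibly with self-loops. These are the graphs at which the successive
contractions of \cite[\S 5]{C2} end. Proposition~\ref{prop forests} reaches them
in one step.
\end{remark}

\begin{thebibliography}{KKW}

\bibitem[BR]{BR} M. Baker and R. Rumely, Harmonic analysis on metrized graphs,
{\em Canad. J. Math.} 59 (2007), 225--275.

\bibitem[Ch]{Ch} S. Chaiken, A combinatorial proof of the all minors matrix tree
theorem, {\em SIAM J. Algebraic Discrete Methods} 3 (1982), 319--329.

\bibitem[CR]{CR} T. Chinburg and R. Rumely, The capacity pairing,
{\em J. reine angew. Math.} 434 (1993), 1--44.

\bibitem[C1]{C1} Z. Cinkir, The tau constant of a metrized graph and its behavior
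under graph operations, {\em Electron. J. Combin.} 18(1) (2011), P81.
Numbering as in arXiv:0901.0407.

\bibitem[C2]{C2} Z. Cinkir, The tau constant and the edge connectivity of a
metrized graph, {\em Electron. J. Combin.} 19(4) (2012), P46.
Numbering as in arXiv:0901.1481.

\bibitem[HJ]{HJ} R. A. Horn and C. R. Johnson, {\em Matrix Analysis}, second
edition, Cambridge University Press, 2013.

\bibitem[KKW]{KKW} A. Kassel, R. Kenyon and W. Wu, Random two-component spanning
forests, {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 1457--1464.

\bibitem[KW]{KW} A. Kassel and D. B. Wilson, The looping rate and sandpile
density of planar graphs, {\em Amer. Math. Monthly} 123 (2016), 19--39.

\bibitem[LC]{LC} C. J. Liu and Y. Chow, Enumeration of forests in a graph,
{\em Proc. Amer. Math. Soc.} 83 (1981), 659--662.

\bibitem[M]{M} W. Myrvold, Counting $k$-component forests of a graph,
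{\em Networks} 22 (1992), 647--652.

\bibitem[RSW]{RSW} H. Richman, F. Shokrieh and C. Wu, Counting two-forests and
random cut size via potential theory, arXiv:2308.03859.

\bibitem[W]{W} R. Wang, Uniform positivity of the tau invariant of metrized
graphs, arXiv:2610.04994.

\bibitem[Zh]{Zh} S. Zhang, Admissible pairing on a curve,
{\em Invent. Math.} 112 (1993), 171--193.

\end{thebibliography}
\end{document}
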